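\documentclass[a4paper]{llncs}
\usepackage{amsfonts,amsmath}
\DeclareMathOperator{\Ff}{Fact}
\DeclareMathOperator{\alf}{alph}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}[1]{\underline{#1}}
\newtheorem{Question}{Question}

\title{A Coloring Problem for Multidimensional Words and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the following Ramsey-type question: Given a non-periodic word $w$ indexed by $\N^d$, can its rectangular factors be finitely colored so that no tiling of $w$ by them is monochromatic? We prove that two colors suffice, in every dimension and over every alphabet. Unless $w$ is semilinear, the same coloring excludes monochromatic tilings by finite patterns of arbitrary shapes, connected or not. We obtain analogous results for infinite trees.
\end{abstract}

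\section{Introduction}

By Ramsey's theorem, no finite coloring of the factors of an infinite word can keep all of its suffixes from factoring in one color. This fact goes back to Sch\"utzenberger \cite{schutz}:

\begin{theorem}\label{thm:schutz}
If the non-empty factors of an infinite word $w$ are finitely colored, then $w=VU_1U_2\cdots$ for a finite word $V$ and non-empty words $U_i$ that all have the same color.
\end{theorem}

Brown \cite{BTC} and Zamboni \cite{LQZ} asked whether, for a non-periodic word, some coloring makes the prefix $V$ indispensable. De Luca, Pribavkina and Zamboni \cite{DPZ} showed this for Sturmian words and for aperiodic standard episturmian words. In the Sturmian case they color a prefix by the letter in which it is \emph{rich}. Further classes were treated in \cite{DPZ2,BPS}. Wojcik and Zamboni \cite{WZ} then settled the question with two colors, by comparing $w$ lexicographically with its suffixes. Later, Ivan, Leader and Zamboni \cite{ILZ} characterized eventually periodic words by means of a stronger kind of monochromatic factorization.

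All these results concern words on a line, where a factorization is a sequence and one can pass from each factor to the next. A factorization of a $d$-dimensional word $w:\N^d\rightarrow A$ is a tiling of $\N^d$. Even when the tiles are boxes they need not form a grid, and removing a tile does not leave a shifted copy of $\N^d$. Theorem~\ref{thm:schutz} nevertheless has a counterpart: every finite coloring admits a factorization into boxes that uses at most $d+1$ colors (Proposition~\ref{prop:upper}). The question of Brown and Zamboni thus becomes:

\begin{Question}\label{que:main}
Let $w:\N^d\rightarrow A$ be non-periodic. Is there a finite coloring of the factors of $w$ such that no factorization of $w$ into boxes is monochromatic? Is there one that works for tiles of arbitrary finite shapes?
\end{Question}

Periodic words must be left out, since they are tiled by copies of a single box. For arbitrary shapes there are further exceptions. Consider the word
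\begin{equation}\label{eq:min}
w(m,n)=\min(m,n) \bmod 2 .
\end{equation}
It is not periodic. However, every diagonal reads $0101\cdots$, so $w$ is tiled by copies of the pattern having $0$ at $(0,0)$ and $1$ at $(1,1)$.

In this paper we answer the first part of Question~\ref{que:main} positively, with two colors, for every $d$ and every alphabet (Theorem~\ref{thm:box}). We show that the same coloring answers the second part for every word that is not semilinear, and for every non-periodic uniformly recurrent word (Theorem~\ref{thm:shapes}). Over a finite alphabet this leaves only countably many words, and the non-periodic ones among them cease to be exceptions after a block coding (Theorem~\ref{thm:block}). For $d=1$ every non-periodic word is covered, so the theorem of Wojcik and Zamboni remains true when the factors may have gaps and interleave. Finally, we solve the corresponding problem for infinite trees (Theorem~\ref{thm:tree}).

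The proof uses an averaging argument. We extend the idea of richness from \cite{DPZ} by measuring the frequency of a letter with exponentially decaying weights. The frequency in $w$ is a weighted mean of the frequencies in the tiles, so the tiles cannot all be rich and cannot all be poor. For ordinary factors of a one-dimensional binary word, the resulting coloring is that of \cite{WZ}. We carry out the argument with generating series, a classical tool for tilings of $\N^d$ by translates of a single set (see \cite{RYZ} and the references there).

For general background on words we refer to \cite{LO2}, and for non-commutative series to \cite{BR}.

\section{Multidimensional words}

Let $\N=\{0,1,2,\ldots\}$, let $d\geq 1$, and let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$. A \emph{word} is a map $w:\N^d\rightarrow A$, where $A$ is any set. The set $\alf w$ of letters occurring in $w$ is countable, and we fix an enumeration of it. The word $w$ is \emph{periodic} if there is $M\geq 1$ such that $w(p+Me_i)=w(p)$ for all $p\in\N^d$ and all $i$. A \emph{line in direction $i$} is a set $p+\N e_i$ with $p\in\N^d$.

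A \emph{factor} of $w$ is the restriction of $w$ to a finite non-empty set, taken up to translation. Thus $E,E'\subseteq\N^d$ \emph{carry the same factor} if there is $v\in\Z^d$ such that $E'=E+v$ and $w(p+v)=w(p)$ for all $p\in E$. We write $\Ff^+ w$ for the set of all factors of $w$, of all shapes. The word $w$ is \emph{uniformly recurrent} if for each factor there is $L$ such that the factor occurs in every cube of side $L$ contained in $\N^d$.

\begin{definition}
A factorization of $w$ is a partition $(E_j)_{j\geq 1}$ of $\N^d$ into finite non-empty sets, called tiles. Given a coloring of $\Ff^+ w$, the factorization is monochromatic if the factors carried by its tiles all have the same color.
\end{definition}

A \emph{box} is a product of $d$ finite non-empty intervals. Our result on boxes holds for the following larger class of shapes.

\begin{definition}
A finite set is cornered if it has a translate $D$ such that, for some $n_1,\ldots,n_d\in\N$,
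$$\{0,n_1e_1,\ldots,n_de_d\}\subseteq D\subseteq [0,n_1]\times\cdots\times[0,n_d].$$
\end{definition}

Boxes are cornered, and so are Young diagrams and their analogues in higher dimension. When $d=1$, every finite non-empty set is cornered.

We work in the integral domain $\Z[[z_1,\ldots,z_d]]$. For $E\subseteq\N^d$ and $a\in\alf w$, put
$$\ul{E}=\sum_{p\in E}z^p \qquad\mbox{and}\qquad E^a=\{p\in E\mid w(p)=a\},$$
where $z^p=z_1^{p_1}\cdots z_d^{p_d}$. We also put
$$W_a=\sum_{w(p)=a}z^p,\qquad R_a=(1-z_1)\cdots(1-z_d)\,W_a,$$
so that
\begin{equation}\label{eq:WR}
W_a=\ul{\N^d}\,R_a .
\end{equation}
The \emph{excess} of the letter $a$ in a finite non-empty set $E$ is the series
$$\delta_a(E)=\ul{E^a}-\ul{E}\,R_a .$$
To see its meaning, take $t\in(0,1)^d$ and give each position $p$ the weight $t^p$. The weighted frequency of $a$ in $w$ is $R_a(t)$. The weighted frequency of $a$ in $E$ exceeds it by $\delta_a(E)(t)/\ul{E}(t)$.

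Order $\Z^d$ by the sum of the coordinates, breaking ties lexicographically. This order $\prec$ is invariant under translation, and it well-orders $\N^d$. The \emph{leading coefficient} of a non-zero series is its coefficient at the $\prec$-least exponent in its support. If $E$ and $E+v$ carry the same factor, then $\delta_a(E+v)=z^v\delta_a(E)$. Hence the following notions depend only on the factor.

\begin{definition}
The factor carried by $E$ is rich (resp.\ poor) in the letter $a$ if $\delta_a(E)\neq 0$ and its leading coefficient is positive (resp.\ negative). It is neutral if $\delta_a(E)=0$ for all $a\in\alf w$.
\end{definition}

We apply these terms to the set $E$ as well. A factor $U$ that is not neutral has a first letter $a(U)$, in the fixed enumeration of $\alf w$, in which it is either rich or poor. We define $c_w:\Ff^+ w\rightarrow\{0,1\}$ by
\begin{equation}\label{eq:color}
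c_w(U)=\left\{\begin{array}{ll}
1 & \mbox{if $U$ is not neutral and is rich in $a(U)$,}\\
0 & \mbox{otherwise.}
\end{array}\right.
\end{equation}

\section{Preliminary Lemmas}

The first lemma says that the excesses in a factorization cancel.

\begin{lemma}\label{lemma:sum}
Let $(E_j)_{j\geq1}$ be a factorization of $w$ and let $a\in\alf w$. Each monomial occurs in only finitely many of the series $\delta_a(E_j)$, and
$$\sum_{j\geq 1}\delta_a(E_j)=0.$$
\end{lemma}

\begin{proof}
The support of $\delta_a(E_j)$ lies in $E_j+\N^d$. A point $p$ belongs to this set only if $E_j$ meets the finite box $[0,p_1]\times\cdots\times[0,p_d]$. As the tiles are disjoint, this happens for finitely many $j$. We may therefore add coefficient by coefficient. The sum is $W_a-\ul{\N^d}\,R_a$, which is zero by (\ref{eq:WR}).
\qed\end{proof}

The next lemma shows that the existence of a single neutral factor is very restrictive.

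\begin{lemma}\label{lemma:lines}
Suppose that a finite non-empty set $E$ is neutral. Then:
\begin{itemize}
\item[1)] The set $\alf w$ is finite, and every series $W_a$ is rational.
\item[2)] There is $M\geq 1$ such that, on every line in every direction $i$, the word $w$ is eventually periodic with period $M$.
\item[3)] If $E$ is cornered, then $w$ is periodic.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $a\in\alf w$, and write $G=\ul{E}$, $H=\ul{E^a}$, $R=R_a$ and $W=W_a$. Neutrality gives
\begin{equation}\label{eq:GRH}
GR=H .
\end{equation}

\vspace{2mm}\noindent
Point 1. Since $G$ and $R$ are non-zero, so is $H$. Thus every letter of $w$ occurs in $E$. By (\ref{eq:GRH}), $W$ is the quotient of $H$ by $(1-z_1)\cdots(1-z_d)G$.

\vspace{2mm}\noindent
Point 2. It is enough to treat direction $1$, since we can then take a common multiple of the $d$ periods obtained. Put $t=z_1$ and $y=(z_2,\ldots,z_d)$, and expand every series as
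$$F=\sum_{q\in\N^{d-1}}F^{(q)}(t)\,y^q .$$
We set $F^{(q)}=0$ for $q\in\Z^{d-1}\setminus\N^{d-1}$. When $d=1$ there is just one index $q$.

Let $q_0$ be the $\prec$-least index such that $G^{(q_0)}\neq0$, and put $g=G^{(q_0)}$. The polynomial $g$ does not depend on $a$. Comparing the coefficients of $y^{q+q_0}$ in (\ref{eq:GRH}) gives
\begin{equation}\label{eq:rec}
g\,R^{(q)}=H^{(q+q_0)}-\sum_{s\succ q_0}G^{(s)}R^{(q+q_0-s)} .
\end{equation}
The sum is finite, and $q+q_0-s\prec q$ in each of its terms. By induction on $q$, every $R^{(q)}$ is a rational function whose poles in $\mathbb{C}$ are zeros of $g$. From (\ref{eq:WR}) we have
\begin{equation}\label{eq:row}
W^{(q)}=\frac{1}{1-t}\sum_{s\leq q}R^{(s)},
\end{equation}
where $\leq$ is the coordinatewise order. Hence $W^{(q)}$ is rational, and its poles are zeros of $(1-t)g$.

The coefficients of $W^{(q)}$ lie in $\{0,1\}$ and, from some point on, satisfy a linear recurrence. They are therefore eventually periodic, so all poles of $W^{(q)}$ are simple and are roots of unity. Choose $M\geq1$ such that $\zeta^M=1$ for every root of unity $\zeta$ with $g(\zeta)=0$. Then $(1-t^M)W^{(q)}$ is a polynomial for every $q$ and every letter $a$. Since $\alf w$ is finite, Point 2 follows.

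\vspace{2mm}\noindent
Point 3. Let $D$ and $n_1,\ldots,n_d$ be as in the definition of a cornered set. After dividing (\ref{eq:GRH}) by a monomial, we may assume that $G=\ul{D}$ and that the support of $H$ lies in $D$. Then $q_0=0$ and $\deg g=n_1$, while all the polynomials $G^{(s)}$ and $H^{(s)}$ have degree at most $n_1$.

By (\ref{eq:rec}) and induction on $q$, each rational function $R^{(q)}$ stays bounded as $t\rightarrow\infty$. By (\ref{eq:row}), $W^{(q)}$ tends to $0$ as $t\rightarrow\infty$. The polynomial $(1-t^M)W^{(q)}$ thus has degree less than $M$. This means that the coefficients of $W^{(q)}$ have period $M$ from the beginning. As this holds for all $q$ and $a$, we obtain $w(p+Me_1)=w(p)$ for all $p$. The other directions are symmetric.
\qed\end{proof}

When all the tiles of a factorization are neutral, we get more information.

\begin{lemma}\label{lemma:axis}
Suppose that $w$ has a factorization into neutral tiles. Then, for each $a\in\alf w$ and each direction $i$, the letter $a$ occurs infinitely often on some line in direction $i$.
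\end{lemma}

\begin{proof}
We may take $i=1$. In this proof we order $\N^d$ lexicographically, reading the coordinates from the last to the first. This is a well-order compatible with addition. Hence the least exponent of a product of two non-zero series is the sum of their least exponents. Let $\rho$ be the least exponent of $R_a$.

Infinitely many tiles meet the axis $\N e_1$. The least point of such a tile $E$ has the form $ne_1$, and different tiles give different values of $n$. Since $\ul{E^a}=\ul{E}\,R_a$, the point $\rho+ne_1$ belongs to $E^a$. Thus $a$ occurs infinitely often on $\rho+\N e_1$.
\qed\end{proof}

\section{Main results}

We begin with the form that Theorem~\ref{thm:schutz} takes in dimension $d$.

\begin{proposition}\label{prop:upper}
For every word $w:\N^d\rightarrow A$ and every finite coloring of $\Ff^+w$, some factorization of $w$ into boxes uses at most $d+1$ colors. The bound $d+1$ cannot be lowered.
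\end{proposition}

\begin{proof}
For $1\leq m<n$, the set $[0,n)^d\setminus[0,m)^d$ is the disjoint union of the boxes
$$B_i(m,n)=[0,m)^{i-1}\times[m,n)\times[0,n)^{d-i},\qquad 1\leq i\leq d.$$
Assign to the pair $\{m,n\}$ the list of the colors of these $d$ boxes. By Ramsey's theorem there are $n_1<n_2<\cdots$ all of whose pairs receive the same list. The cube $[0,n_1)^d$ and the boxes $B_i(n_k,n_{k+1})$ form the required factorization.

For the last assertion, let $w(0)=0$, and for $p\neq0$ let $w(p)$ be the least $i$ such that $p_i\neq0$. Color each factor by the letter at its $\prec$-least point. In a factorization into boxes, the box containing the origin has color $0$. Every other box meeting the $i$-th axis has color $i$, and such boxes exist for each $i$.
\qed\end{proof}

We now determine when a single color can always be achieved. The following proposition makes no assumption on the shapes of the tiles.

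\begin{proposition}\label{prop:basic}
A factorization of $w$ is monochromatic for $c_w$ if and only if all its tiles are neutral.
\end{proposition}

\begin{proof}
Neutral tiles all have color $0$. Conversely, suppose that $(E_j)_{j\geq1}$ is monochromatic and that some tile is not neutral. Let $a$ be the first letter for which the set
$$J=\{j\geq1\mid\delta_a(E_j)\neq0\}$$
is non-empty. For $j\in J$, the factor $U_j$ carried by $E_j$ satisfies $a(U_j)=a$. By (\ref{eq:color}), the leading coefficients of the series $\delta_a(E_j)$, $j\in J$, all have the same sign.

Let $p$ be the $\prec$-least point in the union of the supports of these series. In each of them the coefficient of $z^p$ is either zero or the leading coefficient, and in at least one it is not zero. Hence $z^p$ has a non-zero coefficient in $\sum_j\delta_a(E_j)$. This contradicts Lemma~\ref{lemma:sum}.
\qed\end{proof}

\begin{theorem}\label{thm:box}
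For a word $w:\N^d\rightarrow A$ the following conditions are equivalent:
\begin{itemize}
\item[i)] The word $w$ is periodic.
\item[ii)] For every finite coloring of $\Ff^+w$, there is a monochromatic factorization of $w$ into boxes.
\item[iii)] For every coloring of $\Ff^+w$ with two colors, there is a monochromatic factorization of $w$ into cornered tiles.
\end{itemize}
\end{theorem}

\begin{proof}
If $w$ is periodic with period $M$, then the cubes $Mp+[0,M)^d$, $p\in\N^d$, all carry the same factor. So i) implies ii). Since boxes are cornered, ii) implies iii). Finally, apply iii) to $c_w$. By Proposition~\ref{prop:basic} we obtain a neutral cornered tile, and $w$ is periodic by Point 3 of Lemma~\ref{lemma:lines}.
\qed\end{proof}

\begin{corollary}
A word $w:\N\rightarrow A$ is periodic if and only if, for every coloring of $\Ff^+w$ with two colors, some partition of $\N$ into finite sets is monochromatic.
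\end{corollary}

If the sets are required to be intervals, this is the theorem of \cite{WZ}.

We turn to arbitrary shapes in arbitrary dimension. Call $w$ \emph{semilinear} if $\alf w$ is finite and each set $w^{-1}(a)$ is a finite union of sets of the form $v_0+\N v_1+\cdots+\N v_k$, with $k\geq 0$ and $v_0,\ldots,v_k\in\N^d$. We use the fact that a series in $d$ variables with coefficients in $\{0,1\}$ is rational if and only if its support is such a finite union \cite[Section~4]{BC}.

\begin{theorem}\label{thm:shapes}
Let $w:\N^d\rightarrow A$ satisfy one of the following conditions:
\begin{itemize}
\item[i)] The word $w$ is not semilinear.
\item[ii)] The word $w$ is uniformly recurrent and not periodic.
\end{itemize}
Then every factorization of $w$, with tiles of arbitrary shapes, contains tiles of both colors of $c_w$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:basic}, it suffices to show that $w$ has no neutral factor. Suppose that it has one. By Point 1 of Lemma~\ref{lemma:lines} and the fact just recalled, $w$ is semilinear. This settles case i).

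In case ii), take $M$ as in Point 2 of Lemma~\ref{lemma:lines}. Since $w$ is not periodic, the set
$$P=\{p\in\N^d\mid w(p)\neq w(p+Me_i)\}$$
is non-empty for some $i$. By uniform recurrence there is $L$ such that $P$ meets every cube $nLe_i+[0,L)^d$, $n\in\N$. These cubes are disjoint, and their union consists of finitely many lines in direction $i$. One of these lines therefore contains infinitely many points of $P$, contrary to the choice of $M$.
\qed\end{proof}

The word (\ref{eq:min}) shows that non-periodicity alone is not enough in Theorem~\ref{thm:shapes}. It becomes enough if the color of a tile may also depend on the letters within a bounded distance of it. For $r\geq0$, let $w^{[r]}$ be the \emph{block coding} of $w$ whose letter at $p$ is the array $(w(p+q))_{q\in[0,r]^d}$.

\begin{theorem}\label{thm:block}
A word $w:\N^d\rightarrow A$ is non-periodic if and only if, for some $r\geq0$, the factors of $w^{[r]}$ can be colored with two colors so that no factorization of $w^{[r]}$, with tiles of arbitrary shapes, is monochromatic.
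\end{theorem}

\begin{proof}
If $w$ is periodic, then so is every $w^{[r]}$, and no such coloring exists. Let $w$ be non-periodic. If it has no neutral factor, then $r=0$ works by Proposition~\ref{prop:basic}.

Otherwise, take $M$ as in Point 2 of Lemma~\ref{lemma:lines}, and put $s=w^{[M]}$. Choose $p$ and $i$ with $w(p)\neq w(p+Me_i)$, and let $b=s(p)$. Every position $q$ with $s(q)=b$ satisfies $w(q)\neq w(q+Me_i)$. Hence $b$ occurs only finitely often on each line in direction $i$. By Lemma~\ref{lemma:axis}, $s$ has no factorization into neutral tiles. By Proposition~\ref{prop:basic}, the coloring $c_s$ has the required property.
\qed\end{proof}

We do not determine which semilinear words, for $d\geq2$ and without block coding, have a monochromatic factorization with arbitrary tiles for every finite coloring. Words tiled by copies of a single factor have this property, and we do not know whether there are others.

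\section{The case of infinite trees}

The averaging argument does not need commutativity. Let $\Sigma$ be a finite non-empty set. A \emph{tree} is a map $w:\Sigma^*\rightarrow A$. It is \emph{regular} if $\alf w$ is finite and every $w^{-1}(a)$ is a regular language.

Write a finite non-empty set $E\subseteq\Sigma^*$ as $E=pD$, where $p$ is the longest common prefix of its elements. The \emph{factor} carried by $E$ is the map $U:D\rightarrow A$ given by $U(q)=w(pq)$. We call $E$ a \emph{subtree} if $D$ is closed under taking prefixes. A \emph{factorization} of $w$ is a partition of $\Sigma^*$ into finite non-empty sets.

\begin{definition}
A tree is periodic if it has a factorization into subtrees that all carry the same factor.
\end{definition}

\begin{theorem}\label{thm:tree}
The factors of any tree $w$ can be colored with two colors so that the following hold:
\begin{itemize}
\item[i)] If $w$ is not periodic, then no factorization into subtrees is monochromatic.
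\item[ii)] If $w$ is not regular, then no factorization at all is monochromatic.
\end{itemize}
\end{theorem}

\begin{proof}
We use series with integer coefficients in the non-commuting variables $\Sigma$, and keep the notation $\ul{E}$, $E^a$ and $W_a$. Put
$$R_a=(1-\ul{\Sigma})\,W_a \qquad\mbox{and}\qquad \delta_a(E)=\ul{E^a}-\ul{E}\,R_a,$$
so that $W_a=\ul{\Sigma^*}\,R_a$. If $E=pD$ carries the factor $U$ and $D_a=U^{-1}(a)$, then
$$\delta_a(E)=p\,(\ul{D_a}-\ul{D}\,R_a).$$
Order $\Sigma^*$ by length, breaking ties lexicographically. This is a well-order, and it is invariant under left multiplication. Thus richness and neutrality again depend only on $U$, and (\ref{eq:color}) defines a coloring.

The support of $\delta_a(E)$ lies in $E\Sigma^*$, and every word has finitely many prefixes. So, for any factorization $(E_j)_{j\geq 1}$, the sum $\sum_j\delta_a(E_j)$ is finite in each coefficient, and it equals $W_a-\ul{\Sigma^*}\,R_a=0$. The proof of Proposition~\ref{prop:basic} now applies without change. Hence every tile $E=pD$ of a monochromatic factorization satisfies
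\begin{equation}\label{eq:tree}
\ul{D}\,R_a=\ul{D_a}\qquad\mbox{for all } a\in\alf w .
\end{equation}

\vspace{2mm}\noindent
Point i). Suppose that (\ref{eq:tree}) holds with $D$ closed under taking prefixes, and let $C=D\Sigma\setminus D$. A word outside $D$ has exactly one prefix in $C$, and a word in $D$ has none. It follows that every word is uniquely a product of elements of $C$ followed by an element of $D$. Thus $\ul{\Sigma^*}=\ul{C^*}\,\ul{D}$, and
$$W_a=\ul{C^*}\,\ul{D}\,R_a=\ul{C^*}\,\ul{D_a}\qquad\mbox{for all } a\in\alf w.$$
The subtrees $uD$, $u\in C^*$, therefore partition $\Sigma^*$ and all carry the factor $U$. So $w$ is periodic.

\vspace{2mm}\noindent
Point ii). Suppose that (\ref{eq:tree}) holds with $D$ arbitrary. For a series $F$ and a word $q$, let $q^{-1}F$ be the series whose coefficient at $u$ is the coefficient of $F$ at $qu$. Take $q\in D$ of minimal length. Every element of $D$ that is a prefix of a word $qu$ begins with $q$, so (\ref{eq:tree}) gives
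$$(q^{-1}\ul{D})\,R_a=q^{-1}\ul{D_a}.$$
The polynomial $q^{-1}\ul{D}$ has constant term $1$, so it is invertible and its inverse is rational. Since $R_a\neq0$, the set $D_a$ is non-empty for each $a\in\alf w$, and $\alf w$ is finite. Moreover, $R_a$ and hence $W_a$ are rational.

The series $u^{-1}W_a$, $u\in\Sigma^*$, then span a finite-dimensional vector space over $\mathbb{Q}$ \cite[Chap.~1]{BR}. An element of this space is determined by its coefficients on some fixed finite set of words. As all coefficients of $W_a$ lie in $\{0,1\}$, there are only finitely many distinct series $u^{-1}W_a$. So each language $w^{-1}(a)$ has finitely many left quotients, and $w$ is regular.
\qed\end{proof}

In particular, a tree is periodic if and only if every coloring of its factors with two colors admits a monochromatic factorization into subtrees.

\end{document}
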